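\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}%
  \noindent(\theequation)\ \textit{#1}\ }
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sym}{\mathrm{S}\mspace{1mu}}

\begin{document}

\title{\textbf{A short proof of the strong Macdonald conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the theorem of Fishel, Grojnowski
and Teleman on the cohomology of $\frg[z]/z^n$ and $\frg[z,s]$, for every
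reductive Lie algebra $\frg$. The difficult step in their argument, a formula
for a Laplacian, rests either on Nakano's identity or on a long case-by-case
expansion. We obtain it from two commutators of derivations. Kostant's slice
and a Koszul complex then give the two cohomology rings.
\end{abstract}

\section*{Introduction}
The strong Macdonald conjecture predicts the cohomology rings of the truncated
current algebra $\frg[z]/z^n$ and of the super-algebra $\frg[z,s]$, where
$\frg$ is reductive and $s$ is odd. Fishel, Grojnowski and Teleman established
it as Theorems A and B of \cite{fgt}. This note proves both theorems, in the
same generality, by a shorter argument.

The proof in \cite{fgt} turns on one formula. In a metric inherited from the
loop Grassmannian, the Laplacian of the Koszul complex of $\frg[z,s]$ is a sum
of squares of derivations. Two verifications are given there. The first
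evaluates both sides on all monomials of degree at most two, and fills an
appendix. The second imports Nakano's identity from \cite{tel} and evaluates
its curvature term on such monomials.

We keep the metric and the formula, both due to \cite{fgt}. Our contribution is
a direct derivation, in \S\ref{homotopy}. After a change of variables, the
differential takes the form $\delta=\sum\psi^\alpha J_\alpha$, where the
$J_\alpha$ give the adjoint action of $\frg[z]$. We commute $\delta$ with the
adjoints of the two factors $\psi^\alpha$ and $J_\alpha$. These commutators are
derivations, so the Leibniz rule and the Jacobi identity determine them on
generators. When the results are combined, the unwanted terms cancel in pairs.
No second-order operator has to be evaluated on quadratic monomials, and no
harmonic sums, Casimir eigenvalues or K\"ahler identities appear.

The other two steps also become shorter. In \S\ref{truncated}, we reach
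$\frg[z]/z^n$ through two quasi-isomorphisms of algebras. This avoids the
semi-continuity bound and the passage to an associated graded ring. In
\S\ref{invariants}, we identify the harmonic forms from their lowest Taylor
term at a principal nilpotent element, without the geometry of arc spaces.

We quote three classical results: the structure of the invariants and
cohomology of $\frg$, the Hochschild--Serre factorisation, and Kostant's slice
theorem. Nothing is quoted from \cite{fgt} in the proofs. The geometric
applications in the later chapters of that paper are not revisited.

\section*{Definitions and Notation}

\para{Exponents.}\label{exp}
Let $\frg$ be a complex reductive Lie algebra of rank $\ell$. Its invariant
polynomials are freely generated by homogeneous elements
$\Phi_1,\dots,\Phi_\ell$, of degrees $m_i+1$, and $H^\bullet(\frg)$ is an
exterior algebra on generators of degrees $2m_i+1$ \cite{ghv}. The $m_i$ are
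the \textit{exponents}. Fix a compact real form of $\frg$, an invariant inner
product on it, and an orthonormal basis $\xi_a$. The bilinear extension of the
inner product to $\frg$ is written $(\ ,\ )$.

\para{Generic series.}
Let $F$ be the free graded-commutative algebra over $\bC$ on odd generators
$\psi^a_m$ ($m\ge1$) and even generators $\sigma^a_m$ ($m\ge0$). We collect
them into series
\[
\psi=\sum_{a,\ m\ge1}\psi^a_m\,\xi_a z^m,\qquad
\sigma=\sum_{a,\ m\ge0}\sigma^a_m\,\xi_a z^m
\]
in $(F\otimes\frg)((z))$, where the bracket is
$[f\xi z^j,g\eta z^k]=fg\,[\xi,\eta]z^{j+k}$. Thus $[v,w]=[w,v]$ if both
series are odd, and $[v,w]=-[w,v]$ if one is even. A prime denotes $d/dz$.
Derivations of $F$ are graded, and act on series coefficient by coefficient.
They can be prescribed freely on $\sigma$ and on either $\psi$ or $\psi'$.
The bracket of two operators is their graded commutator.

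\para{The Koszul complex.}
Viewing the generators as coordinates identifies $F$ with
$\Lambda(\frg[z]/\frg)^*\otimes\sym\frg[z]^*$, where the duals are
\textit{restricted}, that is, taken one power of $z$ at a time. Put
$C=F^\frg$, and define an odd derivation by
\begin{equation}\label{delta}
\delta\psi=\tfrac12[\psi,\psi],\qquad \delta\sigma=[\psi,\sigma].
\end{equation}
Up to the overall sign of $\delta$, $(C,\delta)$ is the Koszul complex for
$H^\bullet_{res}(\frg[z],\frg;\sym\frg[z]^*)$. It is also the complex of the
pair $(\frg[z,s],\frg)$, with $\sigma$ as the coordinate on $s\frg[z]$.
The \textit{cohomological degree} is the degree in $\psi$, the
\textit{symmetric degree} is the degree in $\sigma$, and the
\textit{$z$-weight} of a monomial is the sum of its lower indices. (The
weights in \cite{fgt} have the opposite sign.)

\section{Statements}

\para{Background.}
Hanlon \cite{han1,han2} proposed Theorem \ref{A} as a refinement of
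Macdonald's constant term conjecture, and proved it in type $A$. Feigin
\cite{fei} connected it with the cohomology of $\frg[z,s]$. The first complete
proof for all $\frg$ is that of \cite{fgt}. The only other treatment of general
$\frg$ known to us is Slofstra's \cite{slo}, which follows the same route and
extends the results to parahoric and twisted algebras.

\begin{maintheorem}\label{A}
For $n\ge1$, the ring $H^\bullet(\frg[z]/z^n)$ is an exterior algebra on
$n\ell$ generators. Each exponent $m_i$ accounts for $n$ of them, all of degree
$2m_i+1$: one of $z$-weight $0$, and one of $z$-weight $m_in+j$ for each
$0<j<n$.
\end{maintheorem}

\para{The super-algebra.}
Write $d\Phi(x;y)$ for the derivative of a polynomial $\Phi$ at $x$ in the
direction $y$, and define elements $S_i(j)$, $E_i(j)$ of $C$ by
\[
S_i=\Phi_i(\sigma)=\sum_{j\ge0}S_i(j)\,z^j,\qquad
E_i=d\Phi_i(\sigma;\psi')=\sum_{j\ge1}E_i(j)\,z^{j-1}.
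\]
Their cohomological degrees are $0$ and $1$, their symmetric degrees are
$m_i+1$ and $m_i$, and both have $z$-weight $j$. Up to non-zero scalars, they
are the cochains of \cite[Theorem B]{fgt}.

\begin{maintheorem}\label{B}
The elements $S_i(j)$, $j\ge0$, and $E_i(j)$, $j\ge1$, for $1\le i\le\ell$,
are cocycles. Their classes freely generate the graded-commutative algebra
$H^\bullet_{res}(\frg[z],\frg;\sym\frg[z]^*)$.
\end{maintheorem}

\noindent The statements about the homology of $\frg[z,s]$ in
\cite[\S1]{fgt} are graded duals of this one.

\section{Reduction of the truncated case}\label{truncated}
We first deduce Theorem \ref{A} from Theorem \ref{B}, using Feigin's
resolution of $\frg[z]/z^n$ \cite{fei}. Let $B\subset C$ be the sub-algebra
generated by the $S_i(j)$ and $E_i(j)$. Theorem \ref{B} says that $B$ is free
on them, and that $(B,0)\to(C,\delta)$ is a quasi-isomorphism.

Define an odd derivation $\kappa$ of $F$ by $\kappa\psi=z^n\sigma$ and
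$\kappa\sigma=0$. It commutes with $\frg$ and squares to zero. It also
anti-commutes with $\delta$, since
\[
[\delta,\kappa]\psi=z^n[\psi,\sigma]+z^n[\sigma,\psi]=0,\qquad
[\delta,\kappa]\sigma=z^n[\sigma,\sigma]=0.
\]
In this section, give $\psi^a_m$ degree $1$ and weight $m$, and give
$\sigma^a_m$ degree $2$ and weight $m+n$. Then $\delta+\kappa$ is a
differential of degree $1$ preserving the weight spaces, which are
finite-dimensional.

The chain rule and Euler's identity give $\kappa S_i=0$ and
\[
\kappa E_i=d\Phi_i\bigl(\sigma;(z^n\sigma)'\bigr)
 =n(m_i+1)z^{n-1}S_i+z^nS_i'.
\]
So $\kappa$ preserves $B$, with
\begin{equation}\label{kappa}
\kappa E_i(j)=0\quad(0<j<n),\qquad
\kappa E_i(n+j)=\bigl(n(m_i+1)+j\bigr)S_i(j)\quad(j\ge0).
\end{equation}
Let $F_n\subset F$ be generated by the $\psi^a_m$ with $m<n$. It is preserved
by $\delta$ and killed by $\kappa$, and $C_n=F_n^\frg$ is the Koszul complex
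of the pair $(\frg[z]/z^n,\frg)$.

\begin{lemma}\label{zigzag}
The two inclusions of differential graded algebras
\[
(C_n,\delta)\hookrightarrow(C,\delta+\kappa)\hookleftarrow(B,\kappa)
\]
are quasi-isomorphisms.
\end{lemma}
\begin{proof}
In each case we use a filtration that is finite on every weight space, so it
is enough to treat the associated graded map.

For the first inclusion, filter by the number of factors in a monomial, which
$\kappa$ preserves and $\delta$ raises. The graded map is
$(C_n,0)\to(C,\kappa)$. Now $(F,\kappa)$ is the tensor product of $F_n$ with
the Koszul complex of $\psi^a_{n+j}\mapsto\sigma^a_j$, whose cohomology is
$\bC$. Taking $\frg$-invariants is exact, so the graded map is a
quasi-isomorphism.

For the second, filter by the symmetric degree, which $\delta$ preserves and
$\kappa$ raises. The graded map is $(B,0)\to(C,\delta)$, and Theorem \ref{B}
applies.
\end{proof}

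\begin{proof}[Proof of Theorem \ref{A}]
The coefficients $n(m_i+1)+j$ in \eqref{kappa} are non-zero. Hence
$H^\bullet(B,\kappa)$ is the exterior algebra on the $E_i(j)$ with $0<j<n$,
which have degree $2m_i+1$ and weight $m_in+j$. By Lemma \ref{zigzag}, this is
the ring $H^\bullet(\frg[z]/z^n,\frg)$.

The sub-algebra $\frg$ acts semi-simply on $\frg[z]/z^n$, and evaluation at
$z=0$ is a retraction onto it. Under these hypotheses, the theorem of Hochschild and Serre
\cite[Theorem 12]{hs} says that the cup-product
\[
H^\bullet(\frg)\otimes H^\bullet(\frg[z]/z^n,\frg)\to H^\bullet(\frg[z]/z^n)
\]
is an isomorphism. The first factor supplies the generators of weight $0$.
\end{proof}

\section{A homotopy on the Koszul complex}\label{homotopy}
We now show that the cohomology of $C$ is a ring of invariants
(Proposition \ref{harmonic}).

\para{Coordinates.}
Put $u=z\sigma$ and $\theta=z\psi'$, so that $\psi$, $\theta$ and $u$ all
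start with the first power of $z$. From \eqref{delta},
\[
\delta\theta=[\psi,\theta],\qquad \delta u=[\psi,u].
\]
A Greek index stands for a pair $\alpha=(a,m)$ with $m\ge0$, and we set
\[
|\alpha|=m,\qquad e_\alpha=\xi_az^m,\qquad \bar e_\alpha=\xi_az^{-m}.
\]
Let $\langle v,w\rangle$ be the constant term of $(v,w)$; this is an invariant
form. Split each series as $v=v_++v_-$, where $v_+$ contains the strictly
positive powers of $z$. With $v^\alpha=\langle\bar e_\alpha,v\rangle$, we have
\[
v_+=\sum_{|\alpha|>0}v^\alpha e_\alpha,\qquad
v_-=\sum_{|\beta|\ge0}\langle e_\beta,v\rangle\,\bar e_\beta .
\]
The algebra $F$ is free on the $u^\alpha$ and the
$\theta^\alpha=|\alpha|\psi^\alpha$, for $|\alpha|>0$. Write
$\partial_\alpha=\partial/\partial\theta^\alpha$.

\para{Derivations.}
For $|\beta|\ge0$, define even derivations $J_\beta$, $\bar J_\beta$, $K_\beta$
and odd derivations $I_\beta$, $\bar I_\beta$ by
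\begin{align*}
J_\beta\theta&=[e_\beta,\theta], & J_\beta u&=[e_\beta,u], &
\bar J_\beta\psi&=[\bar e_\beta,\psi]_+, & \bar J_\beta u&=[\bar e_\beta,u]_+,\\
I_\beta\theta&=[e_\beta,u], & I_\beta u&=0, &
\bar I_\beta\psi&=0, & \bar I_\beta u&=[\bar e_\beta,\psi]_+,\\
K_\beta\theta&=[e_\beta,\psi], & K_\beta u&=0.
\end{align*}
When $|\beta|=0$ we have $J_\beta=\bar J_\beta$, and the joint kernel of these
operators is $C$. A given element of $F$ is killed by $\partial_\beta$,
$J_\beta$, $I_\beta$ and $K_\beta$ once $|\beta|$ is large, so all sums below
are finite on it. Comparison on $\theta$ and $u$ shows that
\begin{equation}\label{deltaJ}
\delta=\sum_{|\alpha|>0}\psi^\alpha J_\alpha .
\end{equation}
Our homotopy is
\[
h=\sum_{|\alpha|>0}\bar J_\alpha\,\partial_\alpha .
\]
The sum over $a$ is a contraction with the invariant form, so $h$ commutes
with $\frg$ and preserves $C$.

\begin{theorem}\label{key}
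On $C$,
\[
\delta h+h\delta=\sum_{|\beta|>0}|\beta|^{-1}\bar J_\beta J_\beta
 +\sum_{|\beta|\ge0}\bar I_\beta I_\beta .
\]
\end{theorem}

\noindent The proof consists in commuting $\delta$ with the two factors of $h$.

\begin{lemma}\label{comm}
For $|\alpha|>0$,
\begin{align}
[\delta,\partial_\alpha]&=|\alpha|^{-1}J_\alpha+K_\alpha,\tag{a}\\
[\delta,\bar J_\alpha]&=\sum_{|\beta|\ge0}
 \Bigl((I_\beta\theta^\alpha)\,\bar I_\beta
 -(K_\beta\theta^\alpha)\,\bar J_\beta\Bigr).\tag{b}
\end{align}
\end{lemma}
\begin{proof}
All four expressions are derivations, so we compare them on generators.
Since $\partial_\alpha\theta=e_\alpha$ and
$\partial_\alpha\psi=|\alpha|^{-1}e_\alpha$, the left side of (a) sends
$\theta$ and $u$ to
\[
\partial_\alpha[\psi,\theta]=|\alpha|^{-1}[e_\alpha,\theta]+[e_\alpha,\psi],
\qquad \partial_\alpha[\psi,u]=|\alpha|^{-1}[e_\alpha,u].
\]
This proves (a).

For (b), write $y=\bar e_\alpha$. The bracket of two series in positive powers
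of $z$ is its own positive part, so the Jacobi identity gives
\begin{align*}
[\delta,\bar J_\alpha]\psi
 &=\tfrac12[y,[\psi,\psi]]_+-[[y,\psi]_+,\psi]
  =[[y,\psi]_-,\psi]_+,\\
[\delta,\bar J_\alpha]u
 &=[y,[\psi,u]]_+-[[y,\psi]_+,u]-[\psi,[y,u]_+]\\
 &=[[y,\psi]_-,u]_+-[[y,u]_-,\psi]_+ .
\end{align*}
By invariance of the form,
$\langle e_\beta,[y,v]\rangle=-[e_\beta,v]^\alpha$. Taking $v=\psi$ and $v=u$,
we find
\[
[y,\psi]_-=-\sum_\beta(K_\beta\theta^\alpha)\,\bar e_\beta,\qquad
[y,u]_-=-\sum_\beta(I_\beta\theta^\alpha)\,\bar e_\beta .
\]
Substitution in the preceding formulae gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We have
\[
\delta h+h\delta=\sum_{|\alpha|>0}\bar J_\alpha[\delta,\partial_\alpha]
 +\sum_{|\alpha|>0}[\delta,\bar J_\alpha]\,\partial_\alpha .
\]
Because $I_\beta$ and $K_\beta$ kill $u$, they equal
$\sum_\alpha(I_\beta\theta^\alpha)\partial_\alpha$ and
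$\sum_\alpha(K_\beta\theta^\alpha)\partial_\alpha$. The Leibniz rule therefore
gives
\begin{align*}
\sum_\alpha(I_\beta\theta^\alpha)\,\bar I_\beta\,\partial_\alpha
 &=\bar I_\beta I_\beta
  -\sum_\alpha(\bar I_\beta I_\beta\theta^\alpha)\,\partial_\alpha,\\
\sum_\alpha(K_\beta\theta^\alpha)\,\bar J_\beta\,\partial_\alpha
 &=\bar J_\beta K_\beta
  -\sum_\alpha(\bar J_\beta K_\beta\theta^\alpha)\,\partial_\alpha .
\end{align*}
No signs arise, as $I_\beta\theta^\alpha$ and $\bar J_\beta$ are even. The two
sums on the right are equal, because
\[
\bar I_\beta I_\beta\theta=[e_\beta,[\bar e_\beta,\psi]_+]
 =\bar J_\beta K_\beta\theta .
\]
So Lemma \ref{comm} yields, on all of $F$,
\[
\delta h+h\delta
 =\sum_{|\beta|>0}\bigl(|\beta|^{-1}\bar J_\beta J_\beta+\bar J_\beta K_\beta\bigr)
 +\sum_{|\beta|\ge0}\bigl(\bar I_\beta I_\beta-\bar J_\beta K_\beta\bigr).
\]
The terms $\bar J_\beta K_\beta$ cancel, except for $|\beta|=0$. In that case
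$\bar J_\beta=J_\beta$ commutes with $K_\beta$: both composites kill $u$ and
send $\theta$ to $[e_\beta,[e_\beta,\psi]]$. Hence
$\bar J_\beta K_\beta=K_\beta J_\beta$, which vanishes on $C$.
\end{proof}

\para{Positivity.}
Following \cite{fgt}, give $F$ the hermitian Fock metric in which the
generators $u^\alpha$ and $|\alpha|^{1/2}\psi^\alpha$ are orthonormal.
Multiplication by $u^\alpha$, $\psi^\alpha$ and $\theta^\alpha$ is then adjoint
to $\partial/\partial u^\alpha$, $\partial/\partial\theta^\alpha$ and
$\partial/\partial\psi^\alpha$, respectively. The constants
\[
c^\alpha_{\beta\gamma}=\langle\bar e_\alpha,[e_\beta,e_\gamma]\rangle
 =-\langle\bar e_\gamma,[\bar e_\beta,e_\alpha]\rangle
\]
are real. Summing over $|\alpha|,|\gamma|>0$, we have
\begin{align*}
J_\beta&=\sum c^\alpha_{\beta\gamma}
 \Bigl(\theta^\gamma\frac{\partial}{\partial\theta^\alpha}
 +u^\gamma\frac{\partial}{\partial u^\alpha}\Bigr), &
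I_\beta&=\sum c^\alpha_{\beta\gamma}\,u^\gamma\frac{\partial}{\partial\theta^\alpha},\\
-\bar J_\beta&=\sum c^\alpha_{\beta\gamma}
 \Bigl(\psi^\alpha\frac{\partial}{\partial\psi^\gamma}
 +u^\alpha\frac{\partial}{\partial u^\gamma}\Bigr), &
-\bar I_\beta&=\sum c^\alpha_{\beta\gamma}\,\psi^\alpha\frac{\partial}{\partial u^\gamma}.
\end{align*}
Thus $\bar J_\beta=-J_\beta^*$ and $\bar I_\beta=-I_\beta^*$.

\begin{proposition}\label{harmonic}
Let $\cH\subset F$ be the joint kernel of the $J_\beta$ and $I_\beta$, for
$|\beta|\ge0$. Then $\cH$ is a sub-algebra of cocycles in $C$, and it maps
isomorphically onto $H^\bullet(C,\delta)$.
\end{proposition}
\begin{proof}
A joint kernel of derivations is a sub-algebra. This one lies in $C$, and
consists of cocycles by \eqref{deltaJ}. By Theorem \ref{key}, the operator
$P=-(\delta h+h\delta)$ on $C$ equals
\[
\sum_{|\beta|>0}|\beta|^{-1}J_\beta^*J_\beta+\sum_{|\beta|\ge0}I_\beta^*I_\beta .
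\]
It is therefore self-adjoint, with kernel $\cH$. It preserves the grading that
assigns $|\alpha|$ to $\theta^\alpha$ and $u^\alpha$, whose components are
finite-dimensional. So $C=\cH\oplus PC$, and $P$ is invertible on $PC$. This
is a decomposition of complexes, since $P$ commutes with $\delta$. Being
null-homotopic, $P$ acts as zero on cohomology, and so $H^\bullet(PC)=0$.
\end{proof}

\begin{remark}
By \eqref{deltaJ}, $h=-\delta^*$. So $P$ is the Laplacian of
\cite[\S3]{fgt}, and Theorem \ref{key} is the formula proved there. The device
of commuting a Koszul differential with a truncated adjoint action is familiar
from the Laplacian calculations of Kostant and Garland for the Killing metric
(see \cite[Ch.~III]{kum}). Related K\"ahler identities hold in semi-infinite
cohomology \cite{fgz,bg}; they are not needed here.
\end{remark}

\section{The invariants and proof of Theorem \ref{B}}\label{invariants}
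It remains to show that $\cH$ is freely generated by the $S_i(j)$ and
$E_i(j)$. We do so by restriction to Kostant's slice, an idea that is standard
for invariants of current algebras \cite{rt,ef}. Kostant's theorem also
underlies the corresponding step in \cite[\S4]{fgt}.

In the original variables, and with $x=e_\beta$, the derivations defining
$\cH$ read
\begin{equation}\label{action}
J_\beta\sigma=[x,\sigma],\quad J_\beta\psi'=[x,\psi'],\qquad
I_\beta\sigma=0,\quad I_\beta\psi'=[x,\sigma].
\end{equation}
Clearly $I_\beta S_i=0$. Invariance of $\Phi_i$ is the identity
$d\Phi_i(\sigma;[x,\sigma])=0$, which gives $J_\beta S_i=I_\beta E_i=0$.
Differentiating that identity with respect to $\sigma$, in the direction
$\psi'$, gives $J_\beta E_i=0$. So all the $S_i(j)$ and $E_i(j)$ lie in $\cH$.

\para{The slice.}
Kostant's theorem \cite[Theorem 7]{kos} provides a principal nilpotent
$\nu\in\frg$ and a linear complement $V$ to $[\frg,\nu]$ in $\frg$, such that
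\[
\phi:V\to\bC^\ell,\qquad
v\mapsto\bigl(\Phi_1(\nu+v),\dots,\Phi_\ell(\nu+v)\bigr),
\]
is an isomorphism of algebraic varieties. Write
\[
\sigma=\nu+v+w,\qquad \psi'=\eta+\zeta,
\]
where the series $v,\eta$ take values in $V$, and $w,\zeta$ in $[\frg,\nu]$.
The coefficients of these four series, in bases of the two subspaces, are free
generators of $F$. Let $F_V$ be the sub-algebra generated by those of $v$ and
$\eta$, and let $\rho:F\to F_V$ be the homomorphism setting $w=\zeta=0$.

\begin{lemma}\label{inj}
The map $\rho$ is injective on $\cH$.
\end{lemma}
\begin{proof}
Grade $F$ by the total degree in the new generators; $\rho$ preserves this
grading. By \eqref{action}, $J_\beta$ and $I_\beta$ have components of degrees
$-1$ and $0$ only. The components of degree $-1$ differentiate in $w$,
respectively $\zeta$, in the constant direction $[e_\beta,\nu]$. These
directions span $[\frg,\nu]\otimes\bC[z]$.

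Let $f\in\cH$ be non-zero, with lowest non-zero component $f_0$. The
operators of degree $-1$ kill $f_0$, so $f_0$ does not involve $w$ or
$\zeta$. It is therefore also the lowest component of $\rho f$, and
$\rho f\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\widetilde B$ be the free graded-commutative algebra on symbols $S_i(j)$
and $E_i(j)$, and consider the homomorphisms
\[
\widetilde B\longrightarrow\cH\xrightarrow{\ \rho\ }F_V .
\]
In terms of the series $S=(S_1,\dots,S_\ell)$ and $E=(E_1,\dots,E_\ell)$, the
composite is $S\mapsto\phi(v)$, $E\mapsto d\phi(v;\eta)$. If $\chi$ is the
polynomial inverse of $\phi$, the chain rule shows that $v\mapsto\chi(S)$,
$\eta\mapsto d\chi(S;E)$ is inverse to this composite. As the second map is
injective by Lemma \ref{inj}, both maps are isomorphisms. Proposition
\ref{harmonic} now identifies $\widetilde B$ with $H^\bullet(C,\delta)$.
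\end{proof}

\end{document}
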